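\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\qedb}{\hfill$\blacksquare$}

\title{Branching Processes and Typical Quotient Complexity of Boolean Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A boolean combination of regular languages with quotient (state) complexities $m$ and $n$ has complexity at most $mn$. We determine its complexity asymptotically for almost all pairs of languages. Fix an alphabet of $k\ge2$ letters, and choose $L$ and $L'$ independently and uniformly among the languages of complexities $m$ and $n$. For every boolean operation $\circ$ that depends on both arguments, the complexity of $L\circ L'$ is $(\gamma+o(1))mn$, with high probability and on average, as $m$ and $n$ tend to infinity at arbitrary rates. The constant $\gamma$ depends only on $k$ and lies strictly between $0$ and $1$. It is the probability that two independent labelled Galton--Watson trees have infinite branches with the same label. We prove the result for any fixed number $d$ of operands, where the constant is $d^{-d}e^{O(d)}$. For automata with one final state we also find the probability that the intersection is empty, its complexity, and the length of its shortest word.
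\end{abstract}

\section{Motivation}

A regular language $L\subseteq\Sig^*$ has finitely many quotients $w^{-1}L=\{x\colon wx\in L\}$. Their number $\kappa(L)$ is the \emph{quotient complexity}~\cite{Brz10}, or just the \emph{complexity}, of $L$. It equals the size of the minimal complete deterministic finite automaton (DFA) of $L$. Call a boolean function \emph{proper} if it depends on each of its variables. If $\kappa(L)=m$ and $\kappa(L')=n$, then the direct product of the two minimal DFAs shows that $\kappa(L\circ L')\le mn$ for every binary boolean operation $\circ$. For proper operations this bound is tight~\cite{Brz10,Mas70,YZS94}.

Bell, Brzozowski, Moreira and Reis~\cite{BBMR14} asked which properties of the operands make them \emph{witnesses}, that is, make them attain the bound. They proved that two binary languages are witnesses for all proper operations when their minimal DFAs have the symmetric groups as transition semigroups, apart from the case of conjugate generators and four small pairs $(m,n)$. Davies~\cite{Dav18} obtained conditions of this kind for doubly transitive groups. These theorems need letters that permute the states, and so they concern a vanishing fraction of all languages. They leave open whether the bound $mn$ describes what a boolean operation usually costs.

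This is the problem of \emph{average state complexity}. The survey of Gao, Moreira, Reis and Yu~\cite{GMRY17} names it as a major direction of research, and notes that it is very difficult even for the uniform distribution. The following cases have been studied.
\begin{enumerate}
\item For connected DFAs over one letter, Nicaud~\cite{Nic99} showed that the average complexity of union and intersection is asymptotic to $3\zeta(3)mn/(2\pi^2)$.
\item Bassino, Giambruno and Nicaud~\cite{BGN10} treated rational operations on finite languages.
\item Over larger alphabets there are superpolynomial lower bounds for reversal~\cite{DeNi13} and for determinizing a DFA with one added transition~\cite{CDKN25}.
\item A single random DFA is well understood. The size of its reachable part is known~\cite{CaDe17,CaNi12,Gru73}, as are its complexity~\cite{BeKo16} and the probability that a connected DFA is minimal~\cite{BDS12}.
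\end{enumerate}
For union and intersection over two or more letters we know of no earlier result that gives even the order of magnitude. We find the exact asymptotics, for all proper operations and any fixed number of operands.

Let $|\Sig|=k\ge2$, and let $\omega\in(0,1)$ be the solution of $\omega=1-e^{-k\omega}$. Let $D_+$ be a Poisson variable of parameter $k\omega$ conditioned to be positive; its mean is $k$. Take $d$ independent Galton--Watson trees with offspring law $D_+$, and label their edges by independent uniform letters. We denote by $\gamma_{k,d}$ the probability that some infinite sequence of letters labels a branch from the root in each of the $d$ trees.

\begin{theorem}
\label{thm:main}
Fix $k,d\ge2$ and a proper boolean function $\varphi$ of $d$ variables. Let $L_1,\dots,L_d$ be independent, with $L_i$ uniform among the languages over $\Sig$ of complexity $n_i$. As $\min_i n_i\to\infty$,
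\[
\frac{\kappa(\varphi(L_1,\dots,L_d))}{n_1\cdots n_d}\longrightarrow\gamma_{k,d}
\]
in probability and in mean, and $0<\gamma_{k,d}<1$. The same holds if $L_i$ is the language of a uniform connected DFA with $n_i$ states. If the DFA is uniform among all DFAs with $n_i$ states, the limit is $\omega^d\gamma_{k,d}$.
\end{theorem}

Thus almost no pair of languages is a witness, but almost every pair comes within the same constant factor of the bound. No relation between the $n_i$ is assumed.

As in~\cite{BBMR14}, we treat reachability and distinguishability separately. Reachability presents two difficulties. First, the product has $n_1\cdots n_d$ states but is determined by only $k(n_1+\dots+n_d)$ random choices, so a breadth-first search runs out of randomness long before it ends. We instead read a random word, and show by a second moment computation that the law of the state reached is close to a function of that state's short backward paths. Second, a word long enough to explore the largest factor may be far too long for this computation in the smallest one. We therefore build the word in layers, each consisting of loops of the smaller factors.

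Several of our tools have precedents. Counting the coincidences along the path of a word goes back to Broder and Shamir~\cite{BrSh87}, and was applied in~\cite{FJRST98} to random permutations acting on tuples. For a single random digraph, the stationary law was related to backward neighbourhoods in~\cite{ABP20}, and to a branching martingale by Bordenave, Caputo and Salez~\cite{BCS18}. Martinsson~\cite{Mar23} and Cheng~\cite{Che26} use moments over words to study two states of one binary automaton; in Cheng's computation, as in ours, the leading coefficient comes from common suffixes. Our argument for distinguishability extends the exploration of pairs of states in~\cite{BDS12}.

Section~\ref{sec:prelim} sets up the random model, and Section~\ref{sec:merge} estimates the probability that two paths meet. Sections~\ref{sec:connect} and~\ref{sec:dist} deal with reachability and distinguishability. In Section~\ref{sec:main} we study the constant and prove Theorem~\ref{thm:main}. Section~\ref{sec:one} treats DFAs with one final state, and Section~\ref{sec:conc} lists some remaining questions.

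\section{Preliminaries}
\label{sec:prelim}

\subsection{Semiautomata and Automata}

A \emph{semiautomaton} is a tuple $\cA=(Q_n,\Sig,\delta,q_0)$, where $Q_n=\{0,\dots,n-1\}$, $\delta\colon Q_n\times\Sig\to Q_n$ and $q_0\in Q_n$. We write $qw$ for the state reached from $q$ by the word $w$. A \emph{transition} is a pair $(q,a)\in Q_n\times\Sig$; it \emph{enters} its \emph{target} $qa$. The \emph{in-degree} of a state is the number of transitions entering it. The states $q_0w$ are \emph{reachable}, and $\cA$ is \emph{connected} if it has no others.

A DFA is a semiautomaton with a set of final states, given by its indicator function $\chi$. States $p$ and $q$ are \emph{equivalent} if $\chi(pw)=\chi(qw)$ for all $w$. The complexity of the accepted language is the number of equivalence classes that contain a reachable state. A state is \emph{isolated} if no other state, reachable or not, is equivalent to it.

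The length of the longest common suffix of $w$ and $w'$ is $\lcs(w,w')$. We fix two distinct letters $a,b\in\Sig$.

\subsection{Random Semiautomata}

The integers $k$ and $d$ are fixed. Limits are taken along an arbitrary sequence of tuples $n_1\le\dots\le n_d$ with $n_1\to\infty$. An event holds \emph{with high probability} (whp) if its probability tends to $1$. For random quantities, $o(1)$ denotes convergence to $0$ in probability.

Let $D$ be either $D_+$ or a Poisson variable of mean $k$, and put
\[
\sigma=\EE[D(D-1)]/k^2 .
\]
Then $\sigma=\omega$ in the first case and $\sigma=1$ in the second. Consider vectors $(D_q)_{q\in Q_n}$ of non-negative integers with sum $kn$. A sequence of such vectors is \emph{regular} if eventually $\max_qD_q\le\ln n$, the empirical law of the $D_q$ tends to the law of $D$, and $n^{-1}\sum_qD_q(D_q-1)\to k^2\sigma$.

In the \emph{regular model}, $\cA_1,\dots,\cA_d$ are independent. Each $\cA_i$ is uniform among the semiautomata on $Q_{n_i}$ with a prescribed initial state and prescribed regular in-degrees. The DFA $\cD_i$ is obtained from $\cA_i$ by letting the values $\chi_i(q)$ be independent fair bits. The word \emph{prescribed} always means non-random. An estimate proved for every sequence of prescribed states holds uniformly in those states.

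To generate $\cA_i$, give each state $q$ a set of $D_q$ \emph{slots}, and match transitions to slots by a uniform bijection. This bijection can be revealed one pair at a time, and its unrevealed part remains uniform.

For $j\le d$, let $\cP_j=\cA_1\times\dots\times\cA_j$ be the direct product, in which letters act coordinatewise. Its state set $V_j$ has $N_j=n_1\cdots n_j$ elements, and we put $N=N_d$. The number of states sent to $z\in V_j$ by a letter is at most the product of the in-degrees of the coordinates of $z$. Hence regularity and the Cauchy--Schwarz inequality give a constant $C$ such that
\begin{equation}
\label{eq:step}
\frac{|\{x\in V_j\colon xa\in B\}|}{N_j}\le C\Bigl(\frac{|B|}{N_j}\Bigr)^{1/2}
\qquad\text{for all }B\subseteq V_j ,
\end{equation}
and likewise for $b$.

\subsection{Labelled Trees}

Let $T_1,T_2,\dots$ be independent Galton--Watson trees with offspring law $D$ and independent uniform edge labels from $\Sig$; see~\cite{AtNe72} for branching processes. Let $Z_i(s)$ be the number of vertices of $T_i$ whose path \emph{to} the root spells the word $s$. For a given $j$, set
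\[
W_t=k^{-t}\sum_{s\in\Sig^t}\prod_{i=1}^jZ_i(s),
\qquad
\theta_j=\PP(W_t>0\text{ for all }t).
\]
The events $W_t>0$ decrease with $t$. By K\"onig's lemma, they all occur exactly when $T_1,\dots,T_j$ have infinite branches with a common label. So $\theta_d=\gamma_{k,d}$ when $D=D_+$. We also need the constant
\begin{equation}
\label{eq:mu}
\mu_j=\sum_{c\ge0}\Bigl(1-\frac1k\Bigr)k^{-c}\,\sigma^j(1+c)^j .
\end{equation}
Here $(1-1/k)k^{-c}$ is the probability that $\lcs(u,u')=c$ for independent uniform words $u,u'$ of given lengths greater than $c$.

\subsection{Earlier Results}

Part~1 below is Korshunov's estimate~\cite{Kor78} in the form given by Bassino and Nicaud~\cite{BaNi07}. Part~2 is due to Bassino, David and Sportiello~\cite{BDS12}.

\begin{proposition}
\label{prop:known}
Fix $k\ge2$.
\begin{enumerate}
\item Up to isomorphism there are $\Theta(n2^nS(kn,n))$ connected DFAs with $n$ states, where $S(\cdot,\cdot)$ is the Stirling number of the second kind.
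\item The fraction of these DFAs that are minimal has a positive limit.
\end{enumerate}
\end{proposition}

A connected DFA has no non-trivial automorphism. Hence each language of complexity $n$ has exactly $n!$ minimal DFAs on $Q_n$, and a uniform minimal DFA accepts a uniform language.

\begin{lemma}
\label{lem:transfer}
Suppose that a property of $(\cD_1,\dots,\cD_d)$ holds whp in every regular model with $D=D_+$. Then it holds whp for independent uniform connected DFAs, and for independent uniform minimal DFAs. If it holds whp in every regular model with $D$ Poisson, then it holds whp for independent uniform DFAs.
\end{lemma}

\begin{proof}
Encode a semiautomaton as a map $(Q_n\times\Sig)\cup\{*\}\to Q_n$ that sends $*$ to the initial state. Suppose first that this map is a uniform surjection. The number of maps with given fibre sizes is a multinomial coefficient. Thus the fibre sizes are $n$ independent copies of $D_+$ conditioned on their sum $\Delta_n$ being $kn+1$. By the local limit theorem, this condition has probability $\Theta(n^{-1/2})$.

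Without the condition, the largest copy exceeds $\ln n$ with probability $O(1/n)$. By Chebyshev's inequality, the same bound holds for a fixed deviation of the empirical second factorial moment, or of the frequency of a given value. So all these events have probability $o(1)$ under the condition. Deleting $*$ changes one fibre size by $1$. Consequently there are sets of in-degree vectors, of probability $1-o(1)$, from which every selection is a regular sequence. Given the in-degrees and the initial state, $\delta$ is uniform. Selecting the worst in-degrees and initial states in these sets, we see that the property holds whp for $d$ independent surjections with uniform final sets.

The number of surjections from $M$ points onto $Q_n$ is
\[
n!\,S(M,n)=M!\,(e^{k\omega}-1)^n(k\omega)^{-M}\,\PP(\Delta_n=M),
\]
so $S(kn+1,n)=\Theta(nS(kn,n))$. Every connected semiautomaton is encoded by a surjection. By Proposition~\ref{prop:known}, a uniform surjection with a uniform final set gives a connected, indeed a minimal, DFA with probability bounded away from $0$. Conditioning on $d$ such independent events preserves statements that hold whp.

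The in-degrees of an unrestricted uniform DFA are independent Poisson variables of mean $k$ conditioned on having sum $kn$. The argument of the second paragraph proves the last assertion.
\qed
\end{proof}

In Sections~\ref{sec:merge}--\ref{sec:dist} we work in the regular model.

\section{Merging Paths}
\label{sec:merge}

Here we consider one factor, with $n$ states. Take a prescribed set $Y$ of states and a family of paths with prescribed starting states in $Y$ and prescribed labels. The \emph{excess} of the family is the number of distinct transitions it uses, minus the number of states outside $Y$ that it visits. If the excess is $0$, the transitions used form a forest rooted at $Y$.

\begin{lemma}
\label{lem:excess}
If $|Y|$ plus the total length of the paths is at most $M\le\sqrt n$, then the excess is at least $r$ with probability at most $(M^2\ln n/n)^r$.
\end{lemma}

\begin{proof}
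Reveal each transition when a path first needs it. The excess counts the transitions whose target lies in $Y$ or was visited earlier. At most $M$ transitions are revealed. Given the past, each is counted with probability at most $M\ln n/(kn-M)\le M\ln n/n$.
\qed
\end{proof}

\begin{lemma}
\label{lem:fork}
Let $Y=\{p,q\}$ with $p\ne q$, and let $w,w'$ be non-empty words with different first letters. If $e=|\{pw,pw',qw,qw'\}|$, then the four corresponding paths have excess at least $4-e$.
\end{lemma}

\begin{proof}
The paths use at least two transitions out of $p$ and two out of $q$. They use at least one transition out of every other visited state, with at most $e$ exceptions.
\qed
\end{proof}

\begin{lemma}
\label{lem:merge}
Let $p,p'$ be prescribed states, let $w,w'$ be prescribed words of length at most $n^{1/5}$, and put $c=\lcs(w,w')$. Uniformly in these data:
\begin{enumerate}
\item If $|w|=|w'|$ and $(p,w)\ne(p',w')$, then
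\[\PP(pw=p'w')\le(1+o(1))\,\sigma(1+c)/n.\]
\item If $p\ne p'$ and $c<\min(|w|,|w'|)$, then
\[\PP(pw=p'w')\ge(1-o(1))\,\sigma(1+c)/n.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\{p,p'\}$. Suppose that $r\le\sqrt n$ transitions have been revealed, leaving $D'_q$ free slots at $q$. Then two distinct unrevealed transitions have the same target with probability
\begin{equation}
\label{eq:hit}
\frac{\sum_qD'_q(D'_q-1)}{(kn-r)(kn-r-1)}=(1+o(1))\frac{\sigma}{n},
\end{equation}
because the numerator differs from $\sum_qD_q(D_q-1)$ by at most $2r\ln n$.

For Part~1, Lemma~\ref{lem:excess} shows that the two paths have excess at least $2$ with probability $o(1/n)$. Suppose that $pw=p'w'$ and the excess is at most $1$. Let $m$ be least such that the paths are in the same state $z$ after $m$ steps and the remaining letters of $w$ and $w'$ agree. Then $m\ge1$ and $|w|-c\le m\le|w|$. By minimality, the $m$th transitions $\tau$ and $\tau'$ of the two paths are distinct, and both enter $z$. They account for the whole excess. So $z\notin Y$, and no other used transition enters $z$. Moreover, no used transition enters $Y$, and exactly one enters each of the remaining visited states.

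We claim that neither path visits $z$ before time $m$. Otherwise one of them first arrives at $z$ at a time $m'<m$, and by symmetry we may assume that it arrives through $\tau$. The backward walk along used transitions that begins with $\tau$ is then forced, and ends in $Y$ after $m'$ steps. But $\tau$ is the $m$th transition of the first path. That path therefore enters $Y$ at time $m-m'>0$, a contradiction.

Thus $\tau$ and $\tau'$ are still unrevealed once the first $m-1$ steps of both paths have been revealed. Summing~\eqref{eq:hit} over the at most $c+1$ values of $m$ proves Part~1.

For Part~2 and $0\le i\le c$, delete the last $i+1$ letters of both words. Let $E_i$ be the event that the shortened paths have excess $0$ and their next transitions have the same target. If the excess is $0$, these paths are simple and disjoint, so the next transitions are distinct and unrevealed. Hence $\PP(E_i)=(1+o(1))\sigma/n$ by Lemma~\ref{lem:excess} and~\eqref{eq:hit}. Each $E_i$ implies $pw=p'w'$. The events are disjoint, since $E_i$ gives positive excess to the paths that define $E_{i'}$ for $i'<i$.
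\qed
\end{proof}

\section{Connectedness}
\label{sec:connect}

A product of connected semiautomata can fail to be connected for a local reason that does not arise for permutations.

\begin{example}
\label{ex:local}
Suppose that $p$ is entered only by the letter $a$ in $\cA_1$, and $q$ only by $b$ in $\cA_2$. Then no transition enters $(p,q)$. More generally, a state of the product cannot be reached by a long word unless its coordinates are the ends of long paths with a common label.
\qedb
\end{example}

We show that this is asymptotically the only obstruction.

\begin{theorem}
\label{thm:reach}
The product $\cP_d$ has $(\theta_d+o(1))N$ reachable states. All but $o(N)$ of them lie in one strongly connected component.
\end{theorem}

Fix $j\le d$. For functions on $V_j$, put $\langle f,g\rangle=N_j^{-1}\sum_zf(z)g(z)$ and $\|f\|^2=\langle f,f\rangle$. The \emph{density} of a random state is $N_j$ times its probability function. If independent states $X$ and $X'$ have densities $f$ and $g$, then $\langle f,g\rangle=N_j\PP(X=X')$. Define
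\[
f_t(z)=k^{-t}\sum_{s\in\Sig^t}\prod_{i=1}^j|\{q\in Q_{n_i}\colon qs=z_i\}| .
\]
Given the semiautomata, this is the density of $Us$, where $U\in V_j$ and $s\in\Sig^t$ are uniform and independent. It is positive exactly at the ends of paths of length $t$.

\begin{lemma}
\label{lem:local}
Fix $t$ and $\eta\ge0$. For uniform $z\in V_j$, the variable $f_t(z)$ tends in law to $W_t$. The fraction of states with $f_t(z)>\eta$ is $\PP(W_t>\eta)+o(1)$.
\end{lemma}

\begin{proof}
Choose two independent uniform states of $\cA_i$. Explore backwards from them to depth $t$, by revealing which transitions occupy the slots of each state found. After any bounded number of steps, the next transition revealed is uniform among all but $O(1)$ of the $kn_i$ transitions. Its source is therefore new whp. In the limit, its letter is uniform and the in-degree of its source is an independent copy of $D$. The in-degrees of the two starting states also tend to independent copies of $D$. So the probability of each finite outcome tends to its probability for the first $t$ levels of two independent copies of $T_i$.

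The factors are independent. Hence, for independent uniform $z,z'\in V_j$, the pair $(f_t(z),f_t(z'))$ tends in law to two independent copies of $W_t$. All values lie in the discrete set $k^{-t}\mathbb Z$. The fraction in question thus has mean tending to $\PP(W_t>\eta)$ and variance tending to $0$.
\qed
\end{proof}

\begin{lemma}
\label{lem:martingale}
For fixed $t$,
\begin{equation}
\label{eq:ff}
\limsup\EE\|f_t\|^2\le\mu_j+k^{-t}(t+3)^j .
\end{equation}
The limit $W=\lim_tW_t$ exists almost surely, and $\PP(W>0)=\theta_j\ge1/\mu_j$.
\end{lemma}

\begin{proof}
We have $\EE\|f_t\|^2=N_j\PP(Us=U's')$, where $(U',s')$ is an independent copy of $(U,s)$. Condition on $s,s'$ and apply Lemma~\ref{lem:merge}(1) in each factor. If $s\ne s'$, then $n_i\PP(U_is=U'_is')\le(1+o(1))\sigma(1+\lcs(s,s'))$. If $s=s'$, this quantity is at most $1+(1+o(1))\sigma(1+t)\le t+3$, the first term coming from $U_i=U_i'$. This proves~\eqref{eq:ff}.

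A vertex of $T_i$ has on average one child for each letter, and the trees are independent. So $W_t$ is a martingale of mean $1$ for the filtration $(\mathcal F_t)$ generated by the first $t$ levels of the trees. By Lemma~\ref{lem:local} and Fatou's lemma, $\EE W_t^2$ is at most the right-hand side of~\eqref{eq:ff}. Hence $W_t$ converges almost surely and in mean square, with $\EE W=1$ and $\EE W^2\le\mu_j$. The Cauchy--Schwarz inequality gives $\PP(W>0)\ge1/\mu_j$.

If $W_t>0$, choose one vertex at depth $t$ in each tree so that their paths spell the same word. Their subtrees define a copy $W'$ of $W$, independent of $\mathcal F_t$, with $W\ge k^{-t}W'$. So $\PP(W>0\mid\mathcal F_t)\ge1/\mu_j$ whenever $W_t>0$. By L\'evy's zero--one law, $W>0$ almost surely on the event that all $W_t$ are positive. Off this event, $W=0$.
\qed
\end{proof}

We now define the word lengths for the layers:
\[
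r_j=\lceil(d+1)\log_2n_j\rceil,\qquad
\ell_1=r_1,\qquad
\ell_{j+1}=(2r_{j+1}+2)\,\ell_j .
\]
Since the sizes are in non-decreasing order, $\ell_j=O(\ln^jn_j)$. For $y\in V_j$, let $R_j(y)=\{yw\colon|w|=\ell_j\}$. Call $z\in V_j$ a \emph{hub} if $zw=z$ for two distinct words $w$ of length $2\ell_j$. Let $H_j(y)$ be the set of hubs in $R_j(y)$, and let $S_j=\bigcup_yR_j(y)$.

\begin{proposition}
\label{prop:hubs}
For $j\le d$ and every prescribed $y\in V_j$, each of the sets $H_j(y)\subseteq R_j(y)\subseteq S_j$ has $(\theta_j+o(1))N_j$ elements.
\end{proposition}

\begin{proof}
For fixed $t$, eventually $f_t>0$ on $S_j$. Applying Lemma~\ref{lem:local} and then letting $t\to\infty$ gives
\begin{equation}
\label{eq:upper}
|S_j|\le(\theta_j+o(1))N_j .
\end{equation}
We prove the lower bounds by induction on $j$. The argument includes the case $j=1$, where it uses no induction hypothesis.

\smallskip\noindent\emph{Base points.}
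Put $y^j=y$, and choose $y^i\in V_i$ for $i<j$ uniformly and independently of everything else. Let $p_i$ be the last coordinate of $y^i$, and let $\bar y^{i+1}\in V_i$ be $y^{i+1}$ without its last coordinate. Let $\Lambda_i$ be the event $y^i\in H_i(\bar y^{i+1})$, and put $\Lambda=\bigcap_{i<j}\Lambda_i$.

By induction, $|H_i(\bar y^{i+1})|/N_i\to\theta_i$ in mean. Averaging over $y^1$, then over $y^2$, and so on, we obtain
\begin{equation}
\label{eq:Lambda}
\PP(\Lambda\mid\cA_1,\dots,\cA_j)\longrightarrow\Gamma=\theta_1\cdots\theta_{j-1}>0
\quad\text{in mean.}
\end{equation}

If $\Lambda_i$ holds, take the lexicographically first words $v_i$ of length $\ell_i$ and $\alpha_i(0)\ne\alpha_i(1)$ of length $2\ell_i$ such that
\[
\bar y^{i+1}v_i=y^i,\qquad y^i\alpha_i(0)=y^i\alpha_i(1)=y^i
\qquad\text{in }\cP_i .
\]
Otherwise take fixed words of these lengths, again with $\alpha_i(0)\ne\alpha_i(1)$. Extend $\alpha_i$ to a morphism $\{0,1\}^*\to\Sig^*$.

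\smallskip\noindent\emph{A random state.}
Choose independent uniform \emph{seeds} $\xi_1\in\Sig^{r_1}$ and $\xi_i\in\{0,1\}^{r_i}$ for $2\le i\le j$. Define
\[
w_1=\xi_1,\qquad w_{i+1}=v_i\,\alpha_i(\xi_{i+1})\,w_i,\qquad X=(p_1w_1,\dots,p_jw_j).
\]
Then $|w_i|=\ell_i$. On $\Lambda$ we have $\bar y^{i+1}w_{i+1}=y^iw_i$ for all $i<j$, and therefore $X=yw_j\in R_j(y)$.

Given the base points and the seeds, $w_i$ depends only on $\cA_1,\dots,\cA_{i-1}$. If we reveal the factors in order, we may thus apply Lemma~\ref{lem:merge} to $w_i$ in $\cA_i$ and multiply the resulting bounds. This is so whether or not $\Lambda$ holds.

Let $g$ be the density of $X$ given the semiautomata and the base points. We claim that there are constants $\eps_t\to0$ such that, for each fixed $t$,
\begin{equation}
\label{eq:close}
\limsup\EE\|g-f_t\|^2\le\eps_t .
\end{equation}

\smallskip\noindent\emph{The second moment.}
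We have $\EE\|g\|^2=N_j\PP(X=X')$, where $X'$ and the words $w'_i$ are built from independent seeds $\xi'_i$. If $\xi_1\ne\xi'_1$, then $w_i\ne w'_i$ and $\lcs(w_i,w'_i)=\lcs(\xi_1,\xi'_1)$ for all $i$. By Lemma~\ref{lem:merge}(1), these seeds contribute at most $(1+o(1))\mu_j$.

Otherwise let $i\ge1$ be largest such that $\xi_h=\xi'_h$ for all $h\le i$. The equality $\xi_i=\xi'_i$ has probability at most $2^{-r_i}\le n_i^{-d-1}$, while $N_i\le n_i^d$. So the case $i=j$ contributes at most $1/n_j$.

For $i<j$, let $G=\lcs(\xi_{i+1},\xi'_{i+1})$. Given values of $i$ and $G$ occur with probability at most $n_i^{-d-1}2^{-G}$. The words $w_{i+1}$ and $w'_{i+1}$ differ within their last $\ell_i+2\ell_i(G+1)$ letters. Hence, for all $h>i$,
\[
w_h\ne w'_h\qquad\text{and}\qquad1+\lcs(w_h,w'_h)\le(2G+3)\ell_i .
\]
We bound the probability of agreement by $1$ in the first $i$ coordinates and by Lemma~\ref{lem:merge}(1) in the others. The contribution of this value of $i$ is at most
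\[
N_i\,n_i^{-d-1}\sum_{G\ge0}2^{-G}\bigl(2(2G+3)\ell_i\bigr)^d=O(\ell_i^d/n_i)=o(1).
\]
It follows that $\limsup\EE\|g\|^2\le\mu_j$.

Next, $\EE\langle g,f_t\rangle=N_j\PP(X=Us)$ with $U$ and $s$ as before. With probability $1-o(1)$ we have $U_i\ne p_i$ for all $i$, and this event is independent of $\xi_1$ and $s$. If $c=\lcs(\xi_1,s)<t$, then $\lcs(w_i,s)=c$ for all $i$. By Lemma~\ref{lem:merge}(2), $\liminf\EE\langle g,f_t\rangle\ge\mu_j(t)$, where $\mu_j(t)$ is the sum of the terms with $c<t$ in~\eqref{eq:mu}. Together with~\eqref{eq:ff}, this proves~\eqref{eq:close} with
\[
\eps_t=2(\mu_j-\mu_j(t))+k^{-t}(t+3)^j .
\]

\smallskip\noindent\emph{The size of $R_j(y)$.}
Fix $\eta>0$. Let $\rho$ be the fraction of states $z\in V_j$ such that $f_t(z)>\eta$ and $z\notin R_j(y)$. On $\Lambda$, the function $g$ vanishes at these states, so $\|g-f_t\|^2\ge\eta^2\rho$. As $\rho$ depends only on the semiautomata, \eqref{eq:Lambda} and~\eqref{eq:close} give $\limsup\EE\rho\le\eps_t/(\Gamma\eta^2)$. By Lemma~\ref{lem:local},
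\[
\liminf\frac{\EE|R_j(y)|}{N_j}\ge\PP(W_t>\eta)-\frac{\eps_t}{\Gamma\eta^2}.
\]
Let $t\to\infty$ and then $\eta\to0$. By Lemma~\ref{lem:martingale}, the left-hand side is at least $\PP(W>0)=\theta_j$. With~\eqref{eq:upper}, this proves the assertion for $R_j(y)$ and $S_j$. In particular, $\EE|S_j\setminus R_j(y)|=o(N_j)$ uniformly in $y$.

\smallskip\noindent\emph{Hubs.}
Call $z,z'\in S_j$ \emph{linked} if $z'\in R_j(z)$ and $z\in R_j(z')$. The expected number of ordered pairs in $S_j$ that are not linked is at most
\[
2\sum_{z\in V_j}\EE|S_j\setminus R_j(z)|=o(N_j^2).
\]
A state linked to two different states is a hub, since closed paths from it with different midpoints have different labels. So a state of $S_j$ that is not a hub fails to be linked to at least $|S_j|-1$ states. Since $\theta_j>0$, there are $o(N_j)$ such states. This proves the assertion for $H_j(y)$.
\qed
\end{proof}

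\begin{proof}[of Theorem~\ref{thm:reach}]
Let $y$ be the initial state of $\cP_d$. All states of $R_d(y)$ are reachable. Conversely, a reachable state $z$ with $f_t(z)=0$ is reached by a word of length less than $t$, and there are fewer than $k^t$ such words. Proposition~\ref{prop:hubs} and Lemma~\ref{lem:local} now give the number of reachable states. They also show that the reachable set differs from $S_d$ in $o(N)$ states. By the last step of the preceding proof, some state is linked to all but $o(N)$ states of $S_d$.
\qed
\end{proof}

\section{Distinguishability}
\label{sec:dist}

Let $\varphi$ be a proper boolean function of $d$ variables. Declare $z\in V_d$ final when $\varphi(\chi_1(z_1),\dots,\chi_d(z_d))=1$. Then $\cP_d$ accepts $\varphi(L_1,\dots,L_d)$, where $L_i$ is the language of $\cD_i$.

The theorem of~\cite{BBMR14} holds for all non-trivial choices of final states. No such statement is possible for typical semiautomata.

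\begin{example}
Let the final states of $\cA_1$ be those entered only by $a$, and the final states of $\cA_2$ those entered only by $b$. By the proof of Lemma~\ref{lem:local}, whp each of these sets contains a fraction of the states bounded away from $0$ and $1$. Yet $L_1\cap L_2$ contains no non-empty word.
\qedb
\end{example}

For random final states, however, minimization has almost no effect.

\begin{proposition}
\label{prop:isolated}
All but $o(N)$ states of $\cP_d$ are isolated.
\end{proposition}

\begin{proof}
Let $x\in V_d$ be uniform, and fix $j\le d$. It suffices to prove that whp $x$ is not equivalent to any $x'$ with $x'_j\ne x_j$ and $x'_i=x_i$ for all $i>j$. There are at most $N_j\le n_j^d$ such states $x'$.

Since $\varphi$ is proper, there are bits $\beta_i$, $i\ne j$, whose substitution leaves a non-constant function of the $j$th variable. Call a word $w$ \emph{pivotal} if $\chi_i(x_iw)=\beta_i$ for all $i\ne j$. Put $h=\lceil2\log_2\ln n_j\rceil$. The first three steps below do not involve $\chi_j$.

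\smallskip\noindent\emph{The smaller factors.}
We claim that whp there are sets $\Omega_a\subseteq a\Sig^*$ and $\Omega_b\subseteq b\Sig^*$, determined by $x$ and $\cD_1,\dots,\cD_{j-1}$, with the following properties. Each consists of $2^h$ words of length $O(\ln^jn_j)$, and each of these words $w$ satisfies $\chi_i(x_iw)=\beta_i$ for all $i<j$.

For $j=1$, take $a\{a,b\}^h$ and $b\{a,b\}^h$. For $j>1$, call $z\in V_{j-1}$ \emph{suitable} if $\chi_i(z_i)=\beta_i$ for all $i<j$. Let $y\in V_{j-1}$ be prescribed, and condition on the semiautomata. The number of suitable states in $H_{j-1}(y)$ has mean $2^{1-j}|H_{j-1}(y)|$. Its variance is $O(N_{j-1}^2/n_1)$, because two states that differ in every coordinate are suitable independently. By Proposition~\ref{prop:hubs} and Chebyshev's inequality, whp $H_{j-1}(y)$ contains a suitable state.

Thus only $o(N_{j-1})$ states $y$ lack this property. Let $\bar x=(x_1,\dots,x_{j-1})$. By~\eqref{eq:step}, whp both $\bar xa$ and $\bar xb$ have it. Choose $v$ of length $\ell_{j-1}$ such that $\bar xav$ is a suitable hub, and let $\alpha\ne\alpha'$ be words of length $2\ell_{j-1}$ that fix this hub. Put $\Omega_a=av\{\alpha,\alpha'\}^h$, and define $\Omega_b$ in the same way. This proves the claim. We now condition on $x$ and $\cD_1,\dots,\cD_{j-1}$.

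\smallskip\noindent\emph{The larger factors.}
The words of $\Omega_a\cup\Omega_b$ have total length $(\ln n_j)^{O(1)}$. By Lemma~\ref{lem:excess}, for each $i\ge j$ their paths from $x_i$ have excess $0$ whp, and then they end in distinct states. The bits $\chi_i(x_iw)$ with $i>j$ and $w\in\Omega_a\cup\Omega_b$ are then independent. So the words are pivotal independently, each with probability $2^{j-d}$. Hence whp each of $\Omega_a$ and $\Omega_b$ contains at least $m=2^{-d}\ln^2n_j$ pivotal words.

\smallskip\noindent\emph{The transitions of $\cA_j$.}
Suppose that $q\ne x_j$, $w\in\Omega_a$ and $w'\in\Omega_b$ satisfy $qw=x_jw$ and $qw'=x_jw'$. By Lemma~\ref{lem:fork}, the four paths have excess at least $2$. By Lemma~\ref{lem:excess} and a union bound, such $q,w,w'$ exist with probability at most $(\ln n_j)^{O(1)}/n_j$. So whp, for every $q\ne x_j$, one of the sets $\Omega_a,\Omega_b$ contains no word $w$ with $qw=x_jw$.

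\smallskip\noindent\emph{The final states of $\cD_j$.}
Condition on everything except $\chi_j$, and assume that the events above hold. Fix $x'$. We have a set $\Omega$ of at least $m$ pivotal words $w$ for which the states $x_jw$ are distinct and $x'_jw\ne x_jw$.

If $x$ and $x'$ are equivalent, then $xw$ is final exactly when $x'w$ is. For pivotal $w$, this condition can be solved for the bit $\chi_j(x_jw)$, and it reads
\begin{equation}
\label{eq:constraint}
\chi_j(x_jw)=\psi_w\bigl(\chi_j(x'_jw)\bigr),
\end{equation}
where $\psi_w\colon\{0,1\}\to\{0,1\}$ does not depend on $\chi_j$.

Draw an arc from $x_jw$ to $x'_jw$ for each $w\in\Omega$. There are no loops, and at most one arc leaves each state, so the cycles are disjoint and have length at least $2$. Deleting one arc from each cycle leaves an acyclic graph with at least $m/2$ arcs. By~\eqref{eq:constraint}, the values of $\chi_j$ at the tails of these arcs are determined by its values elsewhere. So $x$ and $x'$ are equivalent with probability at most $2^{-m/2}$. Since $n_j^d2^{-m/2}\to0$, a union bound over $x'$ finishes the proof.
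\qed
\end{proof}

\section{Random Languages and Complexity of Boolean Operations}
\label{sec:main}

We first give a recursion and bounds for the constant. For $\mathbf m=(m_1,\dots,m_d)$ with non-negative integer entries, let $\Phi_0(\mathbf m)$ be $1$ if some $m_i$ is zero, and $0$ otherwise. With $0^0=1$, put
\[
\Phi_{t+1}(\mathbf m)=\Biggl(\sum_{h_1,\dots,h_d\ge0}\Phi_t(h_1,\dots,h_d)\prod_{i=1}^d\frac{e^{-m_i}m_i^{h_i}}{h_i!}\Biggr)^{k}.
\]

\begin{proposition}
\label{prop:constant}
Let $k,d\ge2$.
\begin{enumerate}
\item If $D$ is Poisson, then $\theta_d=\omega^d\gamma_{k,d}=1-\lim_t\Phi_t(1,\dots,1)$.
\item We have $0<\gamma_{k,d}<1$, and $\gamma_{k,d}\to1$ as $k\to\infty$ with $d$ fixed.
\item There is a constant $C_k$ such that
\[
\frac1{d!}\Bigl(\frac{k-1}{k\omega}\Bigr)^d\le\gamma_{k,d}\le\Bigl(\frac{C_k}d\Bigr)^d .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
A Poisson tree of mean $k$ is infinite with probability $\omega$. Given this event, its vertices with infinitely many descendants form a labelled tree with offspring law $D_+$, by Poisson thinning. This subtree contains every infinite branch, so $\theta_d=\omega^d\gamma_{k,d}$. In a forest of $m$ Poisson trees, the numbers of children of the roots with the $k$ different labels are independent Poisson variables of mean $m$. By induction, $\Phi_t(\mathbf m)$ is the probability that independent forests of $m_1,\dots,m_d$ trees have no common word of length $t$. This proves Part~1.

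Now let $D=D_+$. With positive probability, the roots of $T_1$ and $T_2$ have one child each, with labels $a$ and $b$. Hence $\gamma_{k,d}<1$. Lemma~\ref{lem:martingale} gives $\gamma_{k,d}\ge1/\mu_d>0$, and $\mu_d\to1$ as $k\to\infty$ by~\eqref{eq:mu}. This proves Part~2.

From $(1+c)^d\le d!\binom{c+d}{d}$ we get $\mu_d\le d!\,\omega^d(1-1/k)^{-d}$, which is the lower bound in Part~3. For the upper bound, the values of $Z_i$ on the successive suffixes of a word $s$ form a Galton--Watson process of mean $1$ and variance $\omega$, whose offspring law does not depend on $s$. Kolmogorov's estimate~\cite[Chapter~I]{AtNe72} gives $\PP(Z_i(s)>0)\le C/|s|$, with $C$ depending only on $k$. Hence $\gamma_{k,d}\le\PP(W_d>0)\le k^d(C/d)^d$.
\qed
\end{proof}

\begin{example}
For two operands, summing~\eqref{eq:mu} gives
\[
\gamma_{k,2}\ge\frac{(k-1)^2}{\omega^2k(k+1)} .
\]
For $k=2$ we have $\omega=0.7968\ldots$, and all edges at the root carry the letter $a$ with probability $1/(e^\omega+1)$. The obstruction of Example~\ref{ex:local} then gives $\gamma_{2,2}\le1-2/(e^\omega+1)^2$. Thus $0.26<\gamma_{2,2}<0.81$.
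\qedb
\end{example}

\begin{proof}[of Theorem~\ref{thm:main}]
Permuting the variables of $\varphi$ keeps it proper, so we may assume that $n_1\le\dots\le n_d$. The complexity of $\varphi(L_1,\dots,L_d)$ is at most the number of reachable states of $\cP_d$, and at least the number of those that are isolated. By Theorem~\ref{thm:reach} and Proposition~\ref{prop:isolated}, both numbers are $(\theta_d+o(1))N$ in every regular model. Lemma~\ref{lem:transfer} carries this over to the three distributions in the theorem, and Proposition~\ref{prop:constant} supplies the statements about the constants. Convergence in mean follows because the ratio lies in $[0,1]$.
\qed
\end{proof}

\section{Results for One Final State}
\label{sec:one}

A uniform DFA has about half of its states final, whereas witnesses often have just one. With one final state in each factor, the complexity of the intersection no longer concentrates at a single value.

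\begin{theorem}
\label{thm:one}
Let $\cA_1,\dots,\cA_d$ be independent uniform connected semiautomata with $n_1\le\dots\le n_d$ states, where $n_1\to\infty$. Give each one a single final state, chosen uniformly and independently, and let $K$ be the intersection of the $d$ languages.
\begin{enumerate}
\item The probability that $K$ is non-empty tends to $\gamma_{k,d}$.
\item Suppose that $n_d\le n_1^{O(1)}$. Given that $K$ is non-empty, $\kappa(K)=(\gamma_{k,d}+o(1))N$, and the length of a shortest word of $K$ differs from $\log_kN$ by an amount bounded in probability. In particular, $\EE\kappa(K)=(\gamma_{k,d}^2+o(1))N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The product has one final state $z$, which is uniform in $V_d$. Let $R$ be its set of reachable states, so that $K\ne\emptyset$ exactly when $z\in R$. Each assertion amounts to saying that whp the semiautomata have a certain fraction of states $z$ with a given property. By Lemma~\ref{lem:transfer}, we may therefore work in the regular model with $D=D_+$. Part~1 follows from Theorem~\ref{thm:reach}.

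For Part~2, take any integers $\ell=O(\ln N)$ with $\ell-\log_kN\to\infty$. Then $\ell=O(\ln n_1)$. For $y\in V_d$, let $g_y$ be the density of $yu$ given the semiautomata, where $u\in\Sig^\ell$ is uniform. The proof of~\eqref{eq:close} applies with $w_1=\dots=w_d=u$. The only change is that equal seeds now contribute $Nk^{-\ell}=o(1)$ to the second moment. So $\limsup\EE\|g_y-f_t\|^2\le\eps_t$, uniformly in prescribed $y$.

Fewer than $k^t$ states of $R$ have $f_t=0$. Hence, for $\eta>0$,
\[
\limsup\PP\bigl(z\in R,\ g_y(z)\le\eta\bigr)\le\PP(0<W_t\le2\eta)+\eps_t/\eta^2 .
\]
Letting $t\to\infty$ and using Lemma~\ref{lem:martingale}, we obtain
\begin{equation}
\label{eq:light}
\limsup\PP\bigl(z\in R,\ g_y(z)\le\eta\bigr)\le\PP(0<W\le2\eta),
\end{equation}
and the right-hand side tends to $0$ with $\eta$.

Take $y$ to be the initial state. Then~\eqref{eq:light} shows that whp $K$ is empty or contains a word of length $\ell$. On the other hand, fewer than $k^{\ell'}$ states are reached by words shorter than $\ell'$, and this number is $o(N)$ if $\log_kN-\ell'\to\infty$. Since both differences may tend to infinity arbitrarily slowly, the assertion about shortest words follows.

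Now let $x\in V_d$ be uniform and independent of $z$. Call a pair $(w,w')\in a\Sig^\ell\times b\Sig^\ell$ \emph{bad} if $xw=xw'=x'w=x'w'$ for some $x'\ne x$. In a coordinate $j$ with $x'_j\ne x_j$, the four paths have excess at least $3$ by Lemma~\ref{lem:fork}. In every other coordinate, $x_iw=x_iw'$. By Lemmas~\ref{lem:excess} and~\ref{lem:merge}, a given pair is bad with probability at most
\[
\sum_{j=1}^d n_j\,O\Bigl(\frac{\ell^2\ln n_j}{n_j}\Bigr)^3\prod_{i\ne j}O\Bigl(\frac{\ell}{n_i}\Bigr)\le\frac{(\ln N)^{O(1)}}{n_1N}=o(1/N).
\]
Badness does not depend on $z$. So the fraction of pairs that are bad and satisfy $xw=xw'=z$ has expectation $o(1/N^2)$.

If $x$ is not isolated, then every pair with $xw=xw'=z$ is bad, because $z$ is the only final state. These pairs form a fraction $g_{xa}(z)g_{xb}(z)/N^2$ of all pairs. By Markov's inequality,
\[
\PP\bigl(x\text{ is not isolated},\ g_{xa}(z)>\eta,\ g_{xb}(z)>\eta\bigr)\to0 .
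\]
Apply~\eqref{eq:step} to the set $B$ that equals $\{y\colon g_y(z)\le\eta\}$ if $z\in R$, and is empty otherwise. With Jensen's inequality and~\eqref{eq:light}, this gives
\[
\limsup\PP\bigl(z\in R,\ g_{xa}(z)\le\eta\bigr)\le C\,\PP(0<W\le2\eta)^{1/2},
\]
and the same holds for $b$. Letting $\eta\to0$, we conclude that
\[
\PP(z\in R,\ x\text{ is not isolated})\to0 .
\]
Thus, given $z\in R$, all but $o(N)$ states are isolated, and $\kappa(K)=(\gamma_{k,d}+o(1))N$ by Theorem~\ref{thm:reach}. If $z\notin R$, then $\kappa(K)=1$. This gives the mean.
\qed
\end{proof}

\section{Conclusions}
\label{sec:conc}

Over a fixed alphabet of at least two letters, a proper boolean operation on typical regular languages needs a definite fraction $\gamma_{k,d}$ of the states of the direct product. The fraction depends neither on the operation nor on the relative sizes of the operands. Almost all of the loss comes from states whose coordinates have no long backward paths with a common label. After unreachable states are removed, minimization saves only a vanishing fraction of the rest.

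We do not know whether $\gamma_{k,d}$ has a closed form, or how large the fluctuations around $\gamma_{k,d}N$ are. It would also be interesting to let $d$ grow with the sizes of the operands, and to treat numbers of final states between those of Theorems~\ref{thm:main} and~\ref{thm:one}.

\end{document}
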